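\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\too}{\longrightarrow}
\newcommand{\cprod}{\mathbin{\square}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Aut}{Aut}

\title{Recognition of graph bundles and metric fibrations\\ is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is NP-complete to decide whether a connected graph is a Cartesian graph bundle whose base and fiber both have more than one vertex. The problem stays NP-complete for bipartite graphs of bounded degree, and also when the fiber is prescribed to be a complete graph, a cycle, a hypercube or any other connected normal Cayley graph. We obtain the same complexity for metric fibrations of finite metric spaces. We also prove that finding a finest relation with the relaxed square property is NP-hard, which settles a conjecture of Hellmuth, Marc, Ostermeier and Stadler.
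\end{abstract}

\section{Introduction}

A {\it Cartesian graph bundle}, studied by Pisanski, Shawe-Taylor and Vrabec (\cite{PSV}), is a twisted Cartesian product. One places a copy of a graph $F$ over each vertex of a graph $B$, and joins the copies over adjacent vertices along an isomorphism. We call the bundle {\it proper} if $B$ and $F$ both have at least two vertices. Untwisted products can be recognized in polynomial time (\cite{FHS}), and even in linear time (\cite{IP}). Imrich, Pisanski and \v{Z}erovnik took up the corresponding problem for bundles, and solved it in polynomial time when the base is triangle-free (\cite{IPZ}, see also the survey \cite{Z}). To our knowledge, its complexity for an arbitrary base has been open since then. We answer it as follows.

\begin{thm}[Corollary \ref{main2}]\label{thmA}
It is NP-complete to decide whether a connected graph is a proper graph bundle. This holds for bipartite graphs of maximum degree at most $9$, and whether or not the fiber is required to be connected.
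\end{thm}

Knowing the fiber in advance does not help. A Cayley graph is called {\it normal} here if its generating set is closed under conjugation. Complete graphs, cycles, hypercubes and all other Cayley graphs of abelian groups are examples.

\begin{thm}[Corollary \ref{main1}]\label{thmB}
Let $F$ be a finite connected normal Cayley graph with at least two vertices. It is NP-complete to decide whether a connected graph is a graph bundle with fiber $F$.
\end{thm}

We also treat three related notions: Leinster's {\it metric fibrations} (\cite{L}), equivalence relations on edges with the {\it unique square property} of Zmazek and \v{Z}erovnik (\cite{ZZ2}, \cite{HOS}), and those with the {\it relaxed square property}, or {\it RSP-relations}. Hellmuth, Marc, Ostermeier and Stadler computed finest RSP-relations of $K_{2,3}$-free graphs in polynomial time. They conjectured that, for general graphs, the corresponding decision problem is NP-hard or at least as hard as graph isomorphism (\cite{HMOS} Section 3). We prove the stronger alternative.

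\begin{thm}[Corollary \ref{main3}, Corollary \ref{main4}]\label{thmC}
Each of the following problems is NP-complete.
\begin{enumerate}
\item Is a given finite metric space the total space of a proper metric fibration?
\item Does a given connected graph have a non-trivial relation with the unique square property?
\item Does a given connected graph have a non-trivial RSP-relation?
\end{enumerate}
In particular, it is NP-hard to find a finest RSP-relation.
\end{thm}

The bundles in our proof of Theorem \ref{thmA} have bases in which no two triangles share an edge, so they lie only just outside the class treated in \cite{IPZ}. A polynomial algorithm for bases without $K_4\setminus e$ is stated in \cite{ZZ1}. Unless ${\rm P}={\rm NP}$, that statement cannot hold in this generality (Remark \ref{remzz}).

All the proofs are reductions from one-in-three satisfiability. We represent a variable by the Cartesian square $F^2$, which is fibered in two coordinate directions, and a clause by the Cartesian cube $F^3$, which is fibered in three. We glue these blocks along maps as in Figure \ref{figblocks}. The map $\varphi_j$ sends the $j$-th direction of $F^3$ to the first direction of $F^2$, and the other two directions to the second one. Hence compatible choices of directions amount to truth assignments with exactly one true variable in each clause. A chain of copies of $F$ prevents fibers from crossing between blocks (Lemma \ref{joining}). When $F=K_2$, we choose the length of this chain so that the number of vertices is twice a prime, which lets us dispose of all other fibers (Proposition \ref{anyfiber}). The closest earlier hardness results that we know concern covering graphs (\cite{AFS}) and fixed-point-free automorphisms (\cite{Lu}). The idea of encoding truth values by symmetries of small linked blocks goes back to the latter paper, by Lubiw.

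\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=1.1]
\node (c) at (3,3) {$F^3$};
\node (x1) at (0,1.5) {$F^2$};
\node (x2) at (3,1.5) {$F^2$};
\node (x3) at (6,1.5) {$F^2$};
\node (l1) at (0,0) {$F$};
\node (l2) at (1.5,0) {$F$};
\node (l3) at (3,0) {$F$};
\node (l4) at (4.5,0) {$F$};
\node (l5) at (6,0) {$F$};
\node (l6) at (7.5,0) {$\cdots$};
\node (l7) at (9,0) {$F$};
\draw[->] (c)--(x1) node[midway, above left] {$\varphi_1$};
\draw[->] (c)--(x2) node[midway, right] {$\varphi_2$};
\draw[->] (c)--(x3) node[midway, above right] {$\varphi_3$};
\draw[->] (x1)--(l1) node[midway, right] {$\mu$};
\draw[->] (x2)--(l3) node[midway, right] {$\mu$};
\draw[->] (x3)--(l5) node[midway, right] {$\mu$};
\draw[->] (l1)--(l2); \draw[->] (l2)--(l3); \draw[->] (l3)--(l4);
\draw[->] (l4)--(l5); \draw[->] (l5)--(l6); \draw[->] (l6)--(l7);
\end{tikzpicture}
\caption{A clause (top), its three variables (middle) and the links (bottom). Along each arrow, every vertex is joined to its image by an edge (Definition \ref{defg}).}
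\label{figblocks}
\end{figure}

Section \ref{bundles} contains the construction and the proofs of Theorems \ref{thmA} and \ref{thmB}. Section \ref{relatives} is devoted to Theorem \ref{thmC}. In the appendix we give a class of fibers for which recognition takes polynomial time.

\section{Recognition of graph bundles}\label{bundles}

\subsection{graph bundle}

All graphs are finite and simple. We identify a set of vertices with the subgraph that it induces, and write $d$ for the path metric.

\begin{df}
Let $G$ be a connected graph and let $F$ be a graph.
\begin{enumerate}
\item An {\it $F$-bundle structure} on $G$ is a partition of $V(G)$ into sets, called {\it fibers}, with the following properties. Each fiber is isomorphic to $F$. If there is an edge between distinct fibers $A$ and $A'$, then the edges between them are exactly the pairs $\{u,\theta(u)\}$, $u\in A$, for some isomorphism $\theta : A\too A'$.
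\item The {\it base} $B$ is the graph whose vertices are the fibers, two of them being adjacent if there is an edge of $G$ between them. We write $\pi : G\too B$ for the projection.
\item An edge of $G$ is {\it vertical} if it lies in a fiber, and {\it horizontal} otherwise.
\item The structure is {\it proper} if $|V(F)|\geq 2$ and $|V(B)|\geq 2$.
\end{enumerate}
\end{df}

Thus $G$ is a graph bundle with fiber $F$ exactly when it has an $F$-bundle structure. In that case $|V(G)|=|V(F)|\,|V(B)|$.

\begin{lem}\label{basic}
Let $G$ be a connected graph with an $F$-bundle structure.
\begin{enumerate}
\item If $F$ is regular, then all vertices of a fiber have the same degree in $G$.
\item For a fiber $A$ and a vertex $v$, we have $d(v,A)=d_B(\pi v,A)$. In particular, $d(-,A)$ is constant on each fiber.
\end{enumerate}
\end{lem}
\begin{proof}
The degree of $v$ is its degree in its fiber plus the degree of $\pi v$ in $B$, which gives (1). The map $\pi$ does not increase distances, and each path in $B$ starting at $\pi v$ lifts to a path of the same length starting at $v$. This gives (2).
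\end{proof}

\begin{lem}\label{involution}
Let $G$ be a connected triangle-free graph. Let $\tau$ be an automorphism of $G$ such that $\tau^2={\rm id}$ and $\tau v$ is adjacent to $v$ for every $v$. Then the sets $\{v,\tau v\}$ form a $K_2$-bundle structure.
\end{lem}
\begin{proof}
Let $vw$ be an edge with $w\neq\tau v$. Then $\tau v$ is adjacent to $\tau w$. An edge between $v$ and $\tau w$, or between $\tau v$ and $w$, would create a triangle.
\end{proof}

\subsection{one-in-three satisfiability}

\begin{df}
An {\it instance} $\Phi$ consists of variables $x_1,\dots,x_n$ and $m\geq 1$ clauses. Each clause is an ordered triple of distinct variables, and each variable occurs in at most three clauses. A {\it solution} of $\Phi$ is a truth assignment for which every clause contains exactly one true variable.
\end{df}

\begin{prop}[\cite{Go}, \cite{MR}]\label{sat}
It is NP-complete to decide whether an instance has a solution.
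\end{prop}

In \cite{Go} this is phrased as exact cover by $3$-element sets in which every element lies in exactly three sets. The sets are our variables and the elements are our clauses.

\subsection{a graph $G(\Phi,F,k)$}

We fix a finite group $\Gamma\neq\{1\}$ and a generating set $S\subset\Gamma\setminus\{1\}$ that is closed under inverses and conjugation. Let $F$ be the graph on $\Gamma$ with edges $\{g,gs\}$ for $s\in S$. It is connected and $|S|$-regular. Since $a(gs)b=(agb)(b^{-1}sb)$, every map $g\mapsto agb$ is an automorphism of $F$.

The Cartesian power $F^r$ has vertex set $\Gamma^r$. Two tuples are adjacent if they differ in exactly one coordinate and are adjacent in $F$ there. An {\it $i$-line} of $F^r$ is a set obtained by fixing all coordinates but the $i$-th. For each $i$, the $i$-lines form an $F$-bundle structure on $F^r$.

\begin{df}
We define surjections $\varphi_1,\varphi_2,\varphi_3 : \Gamma^3\too\Gamma^2$ and $\mu : \Gamma^2\too\Gamma$ by
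\[
\varphi_1(u)=(u_1,u_2u_3),\quad \varphi_2(u)=(u_2,u_1u_3),\quad \varphi_3(u)=(u_3,u_1u_2),\quad \mu(v)=v_1v_2 .
\]
\end{df}

\begin{lem}\label{lines}
The map $\varphi_j$ sends each $i$-line isomorphically onto a $1$-line if $i=j$, and onto a $2$-line if $i\neq j$. The map $\mu$ sends each line isomorphically onto $F$.
\end{lem}
\begin{proof}
Along a line, just one coordinate of the image varies, namely the indicated one. It is given by a map of the form $g\mapsto agb$.
\end{proof}

\begin{df}\label{defg}
Let $\Phi$ be an instance and let $k\geq 2n$.
\begin{enumerate}
\item The directed graph $\Sigma$ has as nodes the clauses, the variables, and $k$ further nodes $\lambda_1,\dots,\lambda_k$ called {\it links}. We put $\omega=\lambda_k$. To each node $\sigma$ we assign its own {\it block} $H_\sigma$, which is a copy of $F^3$ for a clause, of $F^2$ for a variable, and of $F$ for a link.
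\item The arcs of $\Sigma$ are the following, and each carries a map between blocks:
\begin{align*}
c&\xrightarrow{\ \varphi_j\ } y_j &&\text{for each clause } c=(y_1,y_2,y_3) \text{ and } 1\leq j\leq 3,\\
x_j&\xrightarrow{\ \mu\ }\lambda_{2j-1} &&\text{for } 1\leq j\leq n,\\
\lambda_i&\xrightarrow{\ {\rm id}\ }\lambda_{i+1} &&\text{for } 1\leq i<k.
\end{align*}
\item The graph $G(\Phi,F,k)$ is obtained from the disjoint union of the blocks by adding, for each arc $\sigma\to\rho$ with map $f$ and each $u\in H_\sigma$, an edge from $u$ to $f(u)\in H_\rho$. The added edges are called {\it joining}, and the edges of the blocks are called {\it inner}.
\end{enumerate}
\end{df}

Adjacency and distance in $\Sigma$ refer to the underlying undirected graph. This graph is connected. It is also bipartite, with the clauses and the odd links on one side. Since all the maps are surjective, we have the following property.
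\begin{equation}\label{lift}
\text{If $\sigma$ and $\rho$ are adjacent, each vertex of $H_\sigma$ has a neighbor in $H_\rho$.}
\end{equation}
In particular $G(\Phi,F,k)$ is connected.

\begin{eg}\label{egk33}
Let $\Gamma=\Z/2$, so that $F=K_2$, and consider a clause $(y_1,y_2,y_3)$. The face $u_1=0$ of its cube and the edge $\{00,01\}$ of the square $H_{y_1}$ together induce a $K_{3,3}$, with sides $\{000,011,01\}$ and $\{010,001,00\}$. If we fiber both blocks by $1$-lines, then all edges of this $K_{3,3}$ are horizontal. If we fiber the cube by $2$-lines or by $3$-lines, and the square by $2$-lines, then the same $K_{3,3}$ is a twisted bundle over a triangle.
\end{eg}

\subsection{bundle structures on $G(\Phi,F,k)$}

\begin{lem}\label{forward}
Each solution of $\Phi$ gives an $F$-bundle structure on $G(\Phi,F,k)$.
\end{lem}
\begin{proof}
We take as fibers
\begin{itemize}
\item the $i$-lines of $H_c$, where the $i$-th variable of the clause $c$ is the true one,
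\item the $1$-lines of $H_x$ for a true variable $x$, and its $2$-lines for a false one,
\item the blocks of the links.
\end{itemize}
This is an $F$-bundle structure on each block. By Lemma \ref{lines}, the map $f$ of each arc $\sigma\to\rho$ sends every fiber $A\subset H_\sigma$ isomorphically onto a fiber of $H_\rho$. The edges between $A$ and $H_\rho$ are exactly the pairs $\{u,f(u)\}$, so the condition on fibers in different blocks holds as well.
\end{proof}

\begin{lem}\label{joining}
In every $F$-bundle structure on $G(\Phi,F,k)$, the joining edges are horizontal, and each fiber lies in a single block.
\end{lem}
\begin{proof}
Since $k\geq 2n$, the only neighbor of $\omega$ is $\lambda_{k-1}$. So the vertices of $H_\omega$ have degree $|S|+1$. Every other link has at least two neighbors in $\Sigma$, and a vertex in the block of a variable or a clause has degree at least $2|S|+1$. Hence all vertices outside $H_\omega$ have degree at least $|S|+2$. By Lemma \ref{basic} (1), a fiber that meets $H_\omega$ is contained in it. The two sets have the same size, so $H_\omega$ is a fiber.

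By \eqref{lift}, we have $d(v,H_\omega)=d_\Sigma(\sigma,\omega)$ for $v\in H_\sigma$. As $\Sigma$ is bipartite, this number differs at the two ends of each joining edge. By Lemma \ref{basic} (2), the edge is horizontal. The last assertion follows because $F$ is connected.
\end{proof}

\begin{prop}\label{fixedfiber}
The graph $G(\Phi,F,k)$ has an $F$-bundle structure if and only if $\Phi$ has a solution.
\end{prop}
\begin{proof}
One direction is Lemma \ref{forward}. Suppose that an $F$-bundle structure is given. We write $e$ for the vertex $(1,\dots,1)$ of any block, and let $A_\sigma\subset H_\sigma$ be the fiber through $e\in H_\sigma$. We fix $s\in S$, and declare a variable $x$ true if $(s,1)\in A_x$.

Let $c=(y_1,y_2,y_3)$ be a clause. Since $\varphi_j(e)=e$, there is an edge between $A_c$ and $A_{y_j}$. All edges between these fibers have the form $\{u,\varphi_j(u)\}$, so $\varphi_j$ restricts to an isomorphism $A_c\too A_{y_j}$.

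For $t\in S$, let $t^{(i)}\in\Gamma^3$ have $t$ in position $i$ and $1$ elsewhere. These are the neighbors of $e$ in $H_c$, and
\[
\varphi_j(t^{(i)})=\begin{cases}(t,1) & i=j,\\ (1,t) & i\neq j.\end{cases}
\]
Put $S_i=\{t\in S\mid t^{(i)}\in A_c\}$. If $\{i,i',j\}=\{1,2,3\}$, the injectivity of $\varphi_j$ on $A_c$ gives $S_i\cap S_{i'}=\emptyset$. Since $A_c$ is $|S|$-regular, we also have $|S_1|+|S_2|+|S_3|=|S|$. Thus $s$ lies in exactly one $S_j$.

Finally, $\varphi_j$ maps the neighbors of $e$ in $A_c$ onto the neighbors of $e$ in $A_{y_j}$. By the displayed formula, $y_j$ is true if and only if $s\in S_j$. Hence $c$ has exactly one true variable.
\end{proof}

\begin{cor}\label{main1}
For each finite connected normal Cayley graph $F$ with at least two vertices, it is NP-complete to decide whether a connected graph has an $F$-bundle structure.
\end{cor}
\begin{proof}
The partition is a certificate that can be checked in polynomial time. The graph $G(\Phi,F,2n)$ is computable in polynomial time, so hardness follows from Propositions \ref{sat} and \ref{fixedfiber}.
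\end{proof}

\subsection{arbitrary fibers}

From here to the end of Section \ref{relatives}, we take $\Gamma=\Z/2$, written additively. The {\it parity} $|u|\in\Z/2$ of a vertex $u$ is the sum of its coordinates. Joining edges preserve the parity and inner edges change it.

\begin{df}
Let $q$ be the least prime with $q\geq 4m+4n$, and put $k=q-4m-2n\geq 2n$. We define $G_\Phi=G(\Phi,K_2,k)$.
\end{df}

By Bertrand's postulate we have $q\leq 8m+8n$. Hence $G_\Phi$ is computable in polynomial time.

\begin{lem}\label{shape}
The graph $G_\Phi$ is bipartite, has $2q$ vertices, and has maximum degree at most $9$. In the base of the bundle structure of Lemma \ref{forward}, no edge lies in two triangles.
\end{lem}
\begin{proof}
Number the two sides of $\Sigma$ by $0,1\in\Z/2$. Adding the side of $\sigma$ to the parity of $u\in H_\sigma$ gives a proper $2$-coloring. The number of vertices is $8m+4n+2k=2q$. The degrees in the blocks of clauses, variables and links are at most $3+3$, $2+6+1$ and $1+2+2$ respectively.

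Let $B_\sigma$ be the image of $H_\sigma$ in the base. It is a $4$-cycle, an edge or a point. Each arc $\sigma\to\rho$ induces a map $B_\sigma\too B_\rho$, and the edges between $B_\sigma$ and $B_\rho$ join each vertex to its image. Neither $\Sigma$ nor any $B_\sigma$ contains a triangle. So every triangle of the base consists of an edge of some $B_\sigma$ that is collapsed by the map of an arc leaving $\sigma$, together with its image.

Consider a clause $c$, and suppose by symmetry that its first variable is true. Then $B_c$ has coordinates $(u_2,u_3)$, and the three induced maps are $u_2+u_3$, $u_2$ and $u_3$. Each edge of $B_c$ is collapsed by exactly one of them. Only one arc leaves a variable. Hence each edge of a $B_\sigma$ lies in at most one triangle. The same holds for the remaining edges, because all induced maps are at most two-to-one.
\end{proof}

\begin{prop}\label{anyfiber}
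The following are equivalent.
\begin{enumerate}
\item $\Phi$ has a solution.
\item $G_\Phi$ has a $K_2$-bundle structure.
\item $G_\Phi$ has a proper bundle structure with some fiber, connected or not.
\end{enumerate}
\end{prop}
\begin{proof}
Conditions (1) and (2) are equivalent by Proposition \ref{fixedfiber}, and (2) implies (3). Suppose that $G_\Phi$ has a proper bundle structure with fiber $F'$ and base $B$. Since $|V(F')|\,|V(B)|=2q$, one of $F'$ and $B$ has two vertices.

If $B$ has two vertices, then $G_\Phi\cong K_2\cprod F'$ by connectedness, and (2) holds. If $F'$ has two vertices, then it is regular. The two vertices of $H_\omega$ are the only vertices of degree $2$, so they form a fiber by Lemma \ref{basic} (1). They are adjacent, and hence $F'=K_2$.
\end{proof}

\begin{cor}\label{main2}
It is NP-complete to decide whether a connected graph has a proper bundle structure, even for bipartite graphs of maximum degree at most $9$. This remains true if we require the fiber to be connected, or the base to have no subgraph $K_4\setminus e$, or both.
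\end{cor}
\begin{proof}
The partition is again a certificate. Indeed, in a connected graph the condition on the edges between fibers already forces all fibers to be isomorphic. Hardness follows from Propositions \ref{sat}, \ref{anyfiber} and Lemma \ref{shape}.
\end{proof}

\begin{rem}\label{remzz}
Unless ${\rm P}={\rm NP}$, Corollary \ref{main2} is incompatible with the statement in \cite{ZZ1} that bundles over $(K_4\setminus e)$-free simple bases can be recognized in polynomial time. We have not located the step of that paper which is responsible, and none of our arguments uses it. Example \ref{egk33} shows the difficulty that such an algorithm has to face: whether an induced $K_{3,3}$ is horizontal or lies over a triangle records the truth value of a variable.
\end{rem}

\section{Metric fibrations and square properties}\label{relatives}

\subsection{metric fibration}

\begin{df}[\cite{L} Section 2.3]
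Let $\pi : E\too B$ be a map of metric spaces that does not increase distances. It is a {\it metric fibration} if, for each $x\in E$ and $b\in B$, there is a point $x^b\in\pi^{-1}b$ with
\[
d(x,y)=d(\pi x,b)+d(x^b,y)\qquad\text{for all } y\in\pi^{-1}b.
\]
We call it {\it proper} if $B$ and the fibers have at least two points.
\end{df}

The point $x^b$ is unique, and $x\mapsto x^b$ maps every fiber isometrically onto $\pi^{-1}b$ (\cite{L} Lemma 2.3.10). As an input to an algorithm, a finite metric space is given by its matrix of rational distances.

\begin{prop}\label{metric}
The vertex set of $G_\Phi$, with the path metric, is the total space of a proper metric fibration if and only if $\Phi$ has a solution.
\end{prop}
\begin{proof}
Suppose that $\Phi$ has a solution, and let $\pi : G_\Phi\too B$ be the projection of a $K_2$-bundle structure. Given $x$ and $b$, Lemma \ref{basic} (2) provides $x^b\in\pi^{-1}b$ with $d(x,x^b)=d(\pi x,b)$. The other point $y$ of this fiber is adjacent to $x^b$ and is not closer to $x$. Since $G_\Phi$ is bipartite, $d(x,y)=d(\pi x,b)+1$. So $\pi$ is a proper metric fibration.

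Conversely, let a proper metric fibration be given. There are $2q$ points, so either the base or each fiber has two points. In the first case, we have two fibers $A,A'$, an isometry $\theta : A\too A'$ and a number $r>0$ such that $d(x,\theta y)=r+d(x,y)$ for $x,y\in A$. Then the pairs $\{x,\theta x\}$ are the fibers of a metric fibration over $A$. So we may assume that each fiber has two points. Their distance $r$ is the same for all fibers.

Let $\tau$ exchange the two points of each fiber. Since $x\mapsto x^b$ is bijective on fibers, we have $(\tau x)^b=\tau(x^b)$. Thus, for $b=\pi y$,
\[
d(\tau x,\tau y)=d(\pi x,b)+d(\tau(x^b),\tau y)=d(\pi x,b)+d(x^b,y)=d(x,y).
\]
Hence $\tau$ is an automorphism of $G_\Phi$ without fixed points. It exchanges the two vertices of degree $2$, which are adjacent, so $r=1$. By Lemma \ref{involution} and Proposition \ref{anyfiber}, $\Phi$ has a solution.
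\end{proof}

\subsection{unique square property}

A {\it square} is a subgraph that is a cycle of length four.

\begin{df}[\cite{ZZ2}, \cite{HOS}, \cite{HMOS}]
Let $R$ be an equivalence relation on the edges of a connected graph. We call a square {\it good} if each of its edges is equivalent to the opposite one.
\begin{enumerate}
\item $R$ has the {\it unique square property} if any two adjacent inequivalent edges lie on exactly one chordless good square.
\item $R$ is an {\it RSP-relation} if any two adjacent inequivalent edges lie on at least one good square.
\item $R$ is {\it non-trivial} if it has at least two classes. An RSP-relation is {\it finest} if no other RSP-relation refines it.
\end{enumerate}
\end{df}

The next lemma is known (see \cite{HMOS} Section 3). We include its short proof.

\begin{lem}\label{classes}
Each vertex meets each class of an RSP-relation. In particular, if the graph has a vertex of degree $2$, then a non-trivial RSP-relation has exactly two classes.
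\end{lem}
\begin{proof}
Suppose that $v$ meets a class and $w$ is adjacent to $v$. Either $vw$ belongs to this class, or a good square through $vw$ provides an edge of the class at $w$. The claim follows by connectedness.
\end{proof}

\begin{prop}\label{usp}
The graph $G_\Phi$ has a non-trivial relation with the unique square property if and only if $\Phi$ has a solution.
\end{prop}
\begin{proof}
All squares of $G_\Phi$ are chordless, as it is bipartite. Given a $K_2$-bundle structure, the partition into vertical and horizontal edges has the unique square property.

Conversely, let $R$ be a non-trivial relation with this property. By Lemma \ref{classes} it has two classes. We call the class of the inner edge of $H_\omega$ {\it red} and the other one {\it blue}. For a blue edge $vw$, the good squares through $vw$ that contain a red edge correspond bijectively to the red edges at $v$, and also to the red edges at $w$. So $v$ and $w$ meet the same number of red edges.

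Let $U$ be the set of vertices that lie on a red edge which is adjacent to no other red edge. It contains $H_\omega$ by Lemma \ref{classes}. Let $v\in U$ have the red edge $vv'$, so that $v'\in U$ too, and let $vw$ be blue. A good square gives a red edge $ww'$ with $v'w'$ blue. By the previous paragraph, $w$ and $w'$ each meet exactly one red edge, so $w\in U$. Therefore $U$ is the whole vertex set.

The red edges thus form a perfect matching, and the same squares show that $v\mapsto v'$ is an automorphism. We conclude by Lemma \ref{involution} and Proposition \ref{anyfiber}.
\end{proof}

\begin{cor}\label{main3}
It is NP-complete to decide whether a finite metric space is the total space of a proper metric fibration. It is also NP-complete to decide whether a connected graph has a non-trivial relation with the unique square property.
\end{cor}
\begin{proof}
A metric fibration is determined by its partition into fibers, since distances in the base are the distances between fibers. This partition, and likewise a relation on edges, can be checked in polynomial time. Hardness follows from Propositions \ref{sat}, \ref{metric} and \ref{usp}.
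\end{proof}

\subsection{a graph $\wh{G}_\Phi\supset G_\Phi$}

For RSP-relations the graph $G_\Phi$ is not enough, because nothing prevents all inner edges from forming a single class. We exclude this by adding a second level to the graph.

\begin{df}
The graph $\wh{G}_\Phi$ is obtained from $G_\Phi$ by adding a vertex $[\sigma,\varepsilon]$ for each node $\sigma$ and each $\varepsilon\in\Z/2$, together with the following edges:
\begin{enumerate}
\item {\it joining} edges between $[\sigma,\varepsilon]$ and $[\rho,\varepsilon]$, for adjacent nodes $\sigma$ and $\rho$,
\item {\it inner} edges between $[\sigma,0]$ and $[\sigma,1]$, for each clause or variable $\sigma$,
\item {\it cross} edges between $u\in H_\sigma$ and $\psi(u):=[\sigma,|u|]$.
\end{enumerate}
The vertices of $G_\Phi$ form the {\it lower level} and the new vertices form the {\it upper level}. The parity of $[\sigma,\varepsilon]$ is $\varepsilon$. The {\it column} of $\sigma$ is $H_\sigma\cup\{[\sigma,0],[\sigma,1]\}$.
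\end{df}

The edges between different columns are exactly the joining edges, and they preserve level and parity. The graph $\wh{G}_\Phi$ is connected and has maximum degree at most $10$. It is bipartite, as we see by giving $\psi(u)$ the color opposite to that of $u$ in Lemma \ref{shape}.

\begin{lem}\label{rspforward}
If $\Phi$ has a solution, then $\wh{G}_\Phi$ has a non-trivial RSP-relation.
\end{lem}
\begin{proof}
We use the bundle structure of Lemma \ref{forward}. We color the vertical edges of $G_\Phi$ and the cross edges red, and all other edges blue. A red edge and a blue edge can meet in three ways.

A vertical edge and a horizontal edge of $G_\Phi$ lie on a good square by the definition of a bundle structure.

Consider a cross edge $u\psi(u)$ and a horizontal edge $uv$. The blocks of links contain no horizontal edges, so $\psi(u)$ and $\psi(v)$ are adjacent. Then $u,v,\psi(v),\psi(u)$ is a good square.

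Finally, consider a cross edge $u\psi(u)$ and an edge $\psi(u)z$ of the upper level. It suffices to find a horizontal edge $uv$ with $\psi(v)=z$. If $\psi(u)z$ is joining, this is provided by \eqref{lift}. If it is inner, then $u$ lies in the block of a clause or a variable, and we take any horizontal inner edge at $u$.
\end{proof}

Now let a non-trivial RSP-relation on $\wh{G}_\Phi$ be given. We denote the vertices of $H_\omega$ by $a_0,a_1$, according to their parity. The vertices $[\omega,0]$ and $[\omega,1]$ have degree $2$, so there are exactly two classes by Lemma \ref{classes}. We call the class of the cross edge at $a_0$ red, and the other one blue.

\begin{lem}\label{colors}
We have the following.
\begin{enumerate}
\item All joining edges are blue.
\item If $uv$ is a joining edge and $uu'$ is red, then there is a red edge $vv'$ such that $u'v'$ is a joining edge.
\item All cross edges are red, all inner edges of the upper level are blue, and every vertex of $G_\Phi$ lies on a red inner edge.
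\item At each vertex in the block of a variable, exactly one of the two inner edges is red.
\end{enumerate}
\end{lem}
\begin{proof}
Note that two adjacent edges which lie on no common square have the same color.
\begin{enumerate}
\item The edge $a_0a_1$ lies on no square with either of the cross edges at $a_0$ and $a_1$, since $[\omega,0]$ and $[\omega,1]$ are not adjacent. So these three edges are red. By Lemma \ref{classes}, the joining edge at $[\omega,\varepsilon]$ is blue. The two edges at $[\omega,\varepsilon]$ lie on only one square, in which this joining edge is opposite to the joining edge at $a_\varepsilon$. Hence all four joining edges that meet the column of $\omega$ are blue.

Let $(\sigma,\rho,\sigma')$ be one of the paths
\[
(c,\,x_j,\,\lambda_{2j-1}),\qquad (\lambda_{2j},\,\lambda_{2j-1},\,x_j),\qquad (\lambda_{i-1},\,\lambda_i,\,\lambda_{i+1})
\]
in $\Sigma$, where $c$ is a clause containing $x_j$. The nodes $\sigma$ and $\sigma'$ are not adjacent, and $\rho$ is their only common neighbor. Moreover, each vertex in the column of $\sigma$ has exactly one neighbor in the column of $\rho$. So a path of two joining edges through these three columns lies on no square, and its edges have the same color.

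Paths of the third kind now show that all joining edges between links are blue. Those of the second kind extend this to the edges between variables and links. Those of the first kind extend it to the edges between clauses and variables.

\item By (1) the edge $uv$ is blue, so there is a good square $u,v,v',u'$, in which $vv'$ is red. Red edges stay within columns by (1). Hence $u'v'$ connects two different columns and is a joining edge.

\item Joining edges preserve the level. So, in (2), the edges $uu'$ and $vv'$ are either both inner or both cross edges. By \eqref{lift}, every vertex of $G_\Phi$ is reached from $a_0$ or $a_1$ by a path of joining edges. Both $a_0$ and $a_1$ lie on a red inner edge and a red cross edge. Applying (2) along the path, we get the same for every vertex of $G_\Phi$. Each such vertex lies on only one cross edge, so all cross edges are red.

If an inner edge of the upper level were red, then (2) would similarly produce an inner edge at $[\omega,0]$. There is no such edge.

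\item Let $v\in H_x$ have parity $\varepsilon$. By (3), the cross edge from $v$ to $[x,\varepsilon]$ is red, and the inner edge from $[x,\varepsilon]$ to $[x,\varepsilon+1]$ is blue. A good square through them gives a blue edge $vv'$ and a red edge from $v'$ to $[x,\varepsilon+1]$. The latter is a cross edge by (1) and (3), so $v'\in H_x$. Thus $v$ lies on a blue inner edge. It lies on a red one by (3).\qedhere
\end{enumerate}
\end{proof}

\begin{prop}\label{rsp}
The graph $\wh{G}_\Phi$ has a non-trivial RSP-relation if and only if $\Phi$ has a solution.
\end{prop}
\begin{proof}
One direction is Lemma \ref{rspforward}. Given a non-trivial RSP-relation, we declare a variable $x$ true if the edge $\{00,10\}$ of $H_x$ is red. By Lemma \ref{colors} (4), $x$ is false exactly when the edge $\{00,01\}$ is red.

Let $c=(y_1,y_2,y_3)$ be a clause. By Lemma \ref{colors} (3), there is a unit vector $e_i\in H_c$ such that $\{000,e_i\}$ is red. The only neighbor of $e_i$ in $H_{y_j}$ is $\varphi_j(e_i)$. Hence, by Lemma \ref{colors} (2), the edge $\{00,\varphi_j(e_i)\}$ of $H_{y_j}$ is red for each $j$. We have $\varphi_j(e_i)=10$ for $j=i$, and $\varphi_j(e_i)=01$ otherwise. So $y_i$ is true and the other two variables of $c$ are false.
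\end{proof}

\begin{cor}\label{main4}
The following hold for connected graphs, even for bipartite ones of maximum degree at most $10$.
\begin{enumerate}
\item It is NP-complete to decide whether there is a non-trivial RSP-relation.
\item It is coNP-complete to decide whether a given RSP-relation is finest.
\item It is NP-hard to find a finest RSP-relation.
\end{enumerate}
\end{cor}
\begin{proof}
The relaxed square property can be checked in polynomial time, which gives membership in NP and coNP respectively. Hardness in (1) follows from Propositions \ref{sat} and \ref{rsp}. The relation with a single class is always an RSP-relation. If there is no non-trivial RSP-relation, it is the only finest one, and otherwise it is not finest. Hence (1) implies hardness in (2) and (3).
\end{proof}

\section{Appendix}\label{appendix}

The next proposition shows that Theorem \ref{thmB} needs some assumption on the fiber, unless ${\rm P}={\rm NP}$. It applies to connected asymmetric graphs, to $K_{a,b}$ with $a\neq b$, and to paths with an odd number of vertices. Together with Theorem \ref{thmB} it does not cover all connected fibers. For example, we do not know the complexity when $F$ is the Petersen graph.

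\begin{prop}
Let $F$ be a graph in which the edges between different orbits of $\Aut(F)$ form a connected spanning subgraph. Then one can decide in polynomial time whether a connected graph has an $F$-bundle structure.
\end{prop}
\begin{proof}
Let $A$ be a fiber of an $F$-bundle structure on $G$, and let $N$ be the set of vertices outside $A$ that have a neighbor in $A$. Then $N$ is the union of the fibers adjacent to $A$, and each $v\in N$ has a unique neighbor $\alpha(v)\in A$. We call an edge $vw$ within $N$ {\it marked} if $\alpha(v)$ and $\alpha(w)$ lie in different orbits of $\Aut(A)$. This notion depends only on $G$ and $A$.

Suppose that $vw$ is horizontal, with $v$ and $w$ in fibers $A',A''\subset N$. The composite of the isomorphisms $A\to A'\to A''\to A$ sends $\alpha(v)$ to $\alpha(w)$, so $vw$ is not marked. On the other hand, the marked edges connect each fiber in $N$, by the assumption on $F$. Hence the fibers adjacent to $A$ are the components of the graph on $N$ formed by the marked edges.

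Since $G$ is connected, the whole structure can thus be computed from one fiber in polynomial time. We run this procedure from each of the at most $|V(G)|^{|V(F)|}$ induced copies of $F$. We abandon a run as soon as it produces a set that is not a copy of $F$, two distinct overlapping sets, or a vertex for which $\alpha$ is not uniquely defined. We accept if some run ends with an $F$-bundle structure.
\end{proof}

\end{document}
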